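\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbf D}
\newcommand{\Cx}{\mathbf C}
\newcommand{\A}{\mathcal A}

\title[Integrable Teichm\"uller space]{A short construction of the complex structure of the $p$-integrable Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Universal Teichm\"uller space, integrable Teichm\"uller space, Bers embedding, area theorem, quasiconformal reflection}
\subjclass[2020]{30C62, 30F60, 32G15}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wei and Matsuzaki that the Bers embedding makes the $p$-integrable Teichm\"uller space a complex Banach manifold for every $p\geq1$. The proof works at an arbitrary $p$-integrable Beltrami coefficient, so that no integrable bi-Lipschitz representative has to be constructed.
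\end{abstract}

\maketitle

\section{Introduction}

The \emph{universal Teichm\"uller space} $T$ parametrizes the boundary values of quasiconformal self-maps of the unit disk $\D$. Our references for it are \cite{Ah,Le}.

Write $M(\D)$ for the open unit ball of $L^\infty(\D)$. Each $\mu\in M(\D)$ is the complex dilatation $\mu_f=f_{\bar z}/f_z$ of exactly one quasiconformal self-homeomorphism $f=f^\mu$ of $\D$ fixing $1$, $-1$ and $-i$. Identifying $\mu$ with $\nu$ when $f^\mu$ and $f^\nu$ agree on the unit circle, one obtains $T$ and the \emph{Teichm\"uller projection} $\pi:M(\D)\to T$. The complex dilatation of $f^\mu\circ(f^\nu)^{-1}$ is written $\mu*\nu^{-1}$.

\begin{definition}\label{def}
Let $1\leq p<\infty$. We denote by $X_p$ the Banach space of measurable functions on $\D$ with finite norm
\[
\|\mu\|_{X_p}=\|\mu\|_\infty+\|\mu\|_p,\qquad
\|\mu\|_p^p=\int_{\D}\frac{|\mu(z)|^p}{(1-|z|^2)^2}\,dA(z),
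\]
where $dA$ is Euclidean area. Its open subset $M(\D)\cap X_p$ is denoted by $M_p(\D)$, and $T_p=\pi(M_p(\D))$ is the \emph{$p$-integrable Teichm\"uller space}. In the \emph{Teichm\"uller topology} of $T_p$, a point $x$ tends to $y$ when
\[
d_p(x,y)=\inf\{\|\mu*\nu^{-1}\|_{X_p}\mid \pi(\mu)=x,\ \pi(\nu)=y\}\to0.
\]
\end{definition}

The representatives in this infimum may be taken from $M_p(\D)$ or from all of $M(\D)$. Our argument covers both conventions.

The theory began with $p=2$, in the work of Cui \cite{Cu} and of Takhtajan and Teo \cite{TT}. Guo \cite{Gu} introduced the larger exponents, and the complex structure for $p\geq2$ is treated by Yanagishita \cite{Ya} and by Tang and Shen \cite{TS}.

The full range $p\geq1$ is due to Wei and Matsuzaki \cite[Th.4.1]{WM}. They bound the Schwarzian derivative by adapting the estimates of \cite{TT} for the derivative of the Bers map. By induction along a chain of Ahlfors--Weill extensions, they then find in each class of $T_p$ a representative that is both $p$-integrable and bi-Lipschitz in the hyperbolic metric. This representative serves to compare the topologies and to construct local sections. The method is surveyed in \cite{Ma1}, and the later papers \cite{MW,Ma2} build on the theorem.

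In this note we prove the same theorem (Theorem \ref{main}) without the derivative estimates, the induction, or the special representative. Two observations replace them. First, the Schwarzian derivative is bounded pointwise by an integral of the \emph{first} power of the dilatation (Lemma \ref{pointwise}), which handles all $p\geq1$ and all base points at once. Second, the hyperbolic size of a \emph{holomorphic} quadratic differential remains $p$-integrable after any quasiconformal change of variable (Lemma \ref{change}). It follows that Ahlfors's classical local section for $T$ is already a section for $T_p$, through every point of $M_p(\D)$. No earlier result on integrable Teichm\"uller spaces is used.

\section{The Bers embedding and the Ahlfors extension}

For a Jordan domain $G\subset\widehat{\Cx}$, let $\rho_G$ be the hyperbolic density, normalized by $\rho_{\D}(z)=(1-|z|^2)^{-1}$, and put $dm_G=\rho_G^2\,dA$. For $1\leq p\leq\infty$, let $\A_p(G)$ be the space of holomorphic quadratic differentials $\varphi(z)\,dz^2$ on $G$ with
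\[
\|\varphi\|_{\A_p}=\|\rho_G^{-2}\varphi\|_{L^p(m_G)}<\infty .
\]
The pull-back $f^*\varphi=(\varphi\circ f)(f')^2$ by a conformal map preserves these norms. From now on $1\leq p<\infty$. If $\Delta(z)\subset G$ is the hyperbolic disk with center $z$ and radius $1$, then
\begin{equation}\label{mean}
|\rho_G^{-2}\varphi|^p(z)\leq C_p\int_{\Delta(z)}|\rho_G^{-2}\varphi|^p\,dm_G .
\end{equation}
Indeed, conformal invariance reduces this to $G=\D$ and $z=0$, where it follows from the subharmonicity of $|\varphi|^p$. In particular, $\A_p(G)$ is a Banach space continuously included in $\A_\infty(G)$.

Let $\D^*=\widehat{\Cx}\setminus\overline{\D}$. For $\mu\in M(\D)$, extended by zero to $\D^*$, let $f_\mu$ be the quasiconformal homeomorphism of $\widehat{\Cx}$ with dilatation $\mu$ that sends $1,-1,-i$ to $\infty,0,1$. We write $\Phi(\mu)$ for the Schwarzian derivative $S_{f_\mu}$ on $\D^*$. It is classical that $\Phi:M(\D)\to\A_\infty(\D^*)$ is holomorphic and has the same fibers as $\pi$ (see \cite[Chaps.III, V]{Le}). The injection $\beta$ determined by $\beta\circ\pi=\Phi$ is the \emph{Bers embedding}.

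To work at a base point $\nu\in M(\D)$, we use the notation
\[
\Omega=f_\nu(\D),\qquad \Omega^*=f_\nu(\D^*),\qquad \tau=f_\nu\circ(f^\nu)^{-1}:\D\to\Omega .
\]
The two domains lie in $\Cx$, their common boundary is a quasicircle through $\infty$ and has zero area, and $\tau$ is conformal. Suppose that $\mu\in M(\D)$ and that $g\circ f_\nu$ equals $f_\mu$ followed by a M\"obius transformation. Then
\begin{equation}\label{transfer}
\Phi(\mu)-\Phi(\nu)=f_\nu^*(S_g|_{\Omega^*}),\qquad |\mu*\nu^{-1}|=|\mu_g|\circ\tau .
\end{equation}
The first identity is the chain rule for Schwarzian derivatives. The second holds because $g\circ\tau$ is $f^\mu\circ(f^\nu)^{-1}$ followed by a conformal map.

We also need the extension by which Ahlfors \cite{Ah0} proved that $\beta(T)$ is open. See \cite[Sects.IV.D, VI.C]{Ah} and \cite[Sect.II.4]{Le}. A conformally natural version is given in \cite{EN}.

\begin{proposition}[Ahlfors]\label{ahlfors}
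Let $\Omega$ and $\Omega^*$ be the complementary domains of a quasicircle through $\infty$. There are $\varepsilon>0$ and a sense-reversing quasiconformal diffeomorphism $j:\Omega\to\Omega^*$ with the following properties.
\begin{enumerate}
\item[(i)] The functions
\[
a=\tfrac12(\zeta-j)^2\,j_{\bar\zeta}\,(\rho_{\Omega^*}\circ j)^2,\qquad
b=\tfrac12(\zeta-j)^2\,j_{\zeta}\,(\rho_{\Omega^*}\circ j)^2
\]
of $\zeta\in\Omega$ are bounded.
\item[(ii)] For each $\phi\in\A_\infty(\Omega^*)$ of norm less than $\varepsilon$, there is a quasiconformal homeomorphism $g$ of $\widehat{\Cx}$ that is conformal on $\Omega^*$ with $S_g=\phi$, and whose dilatation on $\Omega$ is
\begin{equation}\label{dilatation}
\mu_g=\frac{av}{1+bv},\qquad v=(\rho_{\Omega^*}^{-2}\phi)\circ j .
\end{equation}
\end{enumerate}
\end{proposition}

Here $j$ is Ahlfors's Lipschitz reflection in the curve. The proposition holds for every quasicircle and involves no integrability condition. The same extension formula is used in \cite{WM}.

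\section{Integral estimates}

We first estimate Schwarzian derivatives by dilatations.

\begin{lemma}\label{pointwise}
Let $g$ be a quasiconformal homeomorphism of $\widehat{\Cx}$ and let $k=\|\mu_g\|_\infty$. If $g$ is conformal near $z\in\Cx$, then
\[
|S_g(z)|\leq\frac{6}{\pi(1-k)}\int_{\Cx}\frac{|\mu_g(w)|}{|w-z|^4}\,dA(w).
\]
\end{lemma}

\begin{proof}
Follow $\zeta\mapsto g(z+1/\zeta)$ by a M\"obius transformation to obtain a quasiconformal map $F(\zeta)=\zeta+h(\zeta)$ with $h(\zeta)=c/\zeta+O(\zeta^{-2})$ at $\infty$. Since $1/F(1/t)=t-ct^3+O(t^4)$, we have $S_g(z)=-6c$. The dilatation $\kappa$ of $F$ has compact support, and the substitution $w=z+1/\zeta$ shows that the integral in the statement equals $N=\int_{\Cx}|\kappa|\,dA$.

The function $h$ belongs to $W^{1,2}_{\rm loc}(\Cx)$ and is holomorphic near $\infty$. For large $R$, Green's formula gives
\begin{gather*}
\int_{|\zeta|<R}h_{\bar\zeta}\,dA=\frac1{2i}\int_{|\zeta|=R}h\,d\zeta=\pi c,\\
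\int_{|\zeta|<R}(|h_\zeta|^2-|h_{\bar\zeta}|^2)\,dA=\frac1{2i}\int_{|\zeta|=R}\bar h\,dh=O(R^{-2}).
\end{gather*}
Thus $h_\zeta$ and $h_{\bar\zeta}$ have the same finite norm $I$ in $L^2(\Cx,dA)$. The Beltrami equation reads $h_{\bar\zeta}=\kappa+\kappa h_\zeta$, and $\int|\kappa|^2dA\leq kN$. Taking $L^2$ norms in the equation, we get $I\leq\sqrt{kN}+kI$. Integrating the equation and applying the Cauchy--Schwarz inequality, we conclude that
\[
\pi|c|\leq N+\sqrt{kN}\,I\leq N+\frac{kN}{1-k}=\frac{N}{1-k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{norm}
For all $\mu,\nu\in M(\D)$,
\begin{equation}\label{difference}
\|\Phi(\mu)-\Phi(\nu)\|_{\A_p}\leq\frac{6\,\|\mu*\nu^{-1}\|_p}{1-\|\mu*\nu^{-1}\|_\infty}.
\end{equation}
Moreover, $\Phi$ maps $M_p(\D)$ holomorphically into $\A_p(\D^*)$.
\end{lemma}

\begin{proof}
If $G$ is $\Omega$ or $\Omega^*$, and $z\in G$, then
\begin{equation}\label{area}
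\int_{\Cx\setminus G}\frac{dA(w)}{|w-z|^4}\leq\pi\rho_G(z)^2 .
\end{equation}
This is the area theorem. Indeed, for a Riemann map $r:\D\to G$ with $r(0)=z$, the integral is the area omitted by the univalent function $1/(r(1/\zeta)-z)$ on $\D^*$, whose leading coefficient has modulus $\rho_G(z)$.

Put $g=f_\mu\circ f_\nu^{-1}$ and $k=\|\mu_g\|_\infty$. For $z\in\Omega^*$, the measure $\pi^{-1}\rho_{\Omega^*}(z)^{-2}|w-z|^{-4}dA(w)$ on $\Omega$ has mass at most $1$ by \eqref{area}. Hence Lemma \ref{pointwise} and H\"older's inequality yield
\[
|\rho_{\Omega^*}^{-2}S_g|^p(z)\leq\Bigl(\frac6{1-k}\Bigr)^p
\int_\Omega\frac{|\mu_g(w)|^p\,dA(w)}{\pi\rho_{\Omega^*}(z)^2|w-z|^4}.
\]
We integrate against $dm_{\Omega^*}(z)$, exchange the integrals, and apply \eqref{area} with $G=\Omega$. This gives
\[
\|S_g\|_{\A_p(\Omega^*)}\leq\frac6{1-k}\,\|\mu_g\|_{L^p(m_\Omega)},
\]
which is \eqref{difference} by \eqref{transfer}.

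The case $\nu=0$ shows that $\Phi$ maps $M_p(\D)$ into $\A_p(\D^*)$ and is locally bounded. Let $\mu,\lambda\in X_p$ satisfy $\|\mu\|_\infty+\|\lambda\|_\infty<1$. In $\A_\infty(\D^*)$ we have the Taylor expansion
\[
\Phi(\mu+t\lambda)=\sum_{n\geq0}\varphi_nt^n,\qquad
\varphi_n=\frac1{2\pi}\int_0^{2\pi}\Phi(\mu+e^{i\vartheta}\lambda)e^{-in\vartheta}\,d\vartheta .
\]
By Minkowski's inequality and \eqref{difference}, the $\varphi_n$ are bounded in $\A_p(\D^*)$, so the series converges in that space for $|t|<1$. Being locally bounded and holomorphic on complex lines, $\Phi$ is holomorphic (see \cite[Th.14.9]{Ch}).
\end{proof}

\begin{remark}
Lemma \ref{pointwise} is a variant of an inequality of Astala and Zinsmeister \cite{AZ}, which has $|\mu_g|^2$ under the integral and is therefore suited to $p\geq2$. The $L^2$ argument for the coefficient $c$ is classical in nature; compare \cite{Le0}. Integrating such a pointwise bound against hyperbolic area is the usual method for $p\geq2$ (see \cite{Cu,Gu,Ya}), and the passage from local boundedness to holomorphy is also standard.
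\end{remark}

A quasiconformal change of variable need not preserve $L^p$, because its Jacobian may be unbounded. For holomorphic differentials the Jacobian plays no role.

\begin{lemma}\label{change}
Let $q$ be a quasiconformal homeomorphism of $\D$ onto a Jordan domain $G\subset\Cx$, of either orientation. Then
\[
E_q\phi=(\rho_G^{-2}\phi)\circ q
\]
defines a bounded linear operator $E_q:\A_p(G)\to X_p$.
\end{lemma}

\begin{proof}
The bound for $\|E_q\phi\|_\infty$ follows from \eqref{mean}. By the quasiconformal Schwarz lemma (see \cite[Sect.II.3]{LV}), $q^{-1}$ maps each disk $\Delta(w)\subset G$ into a hyperbolic disk whose radius depends only on the maximal dilatation of $q$. Hence $m_{\D}(q^{-1}(\Delta(w)))\leq L$ with $L$ independent of $w$. Apply \eqref{mean} at $q(z)$ and integrate in $z$. Since $w\in\Delta(q(z))$ exactly when $z\in q^{-1}(\Delta(w))$, Fubini's theorem gives
\[
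\|E_q\phi\|_p^p\leq C_p\int_G|\rho_G^{-2}\phi|^p(w)\,m_{\D}(q^{-1}(\Delta(w)))\,dm_G(w)
\leq C_pL\,\|\phi\|_{\A_p}^p.\qedhere
\]
\end{proof}

\begin{remark}
This is the familiar argument for Carleson measures on Bergman spaces (see \cite{Lu}), applied to the image of $m_{\D}$ under $q$.
\end{remark}

\section{The complex structure of $T_p$}

We now prove \cite[Th.4.1]{WM}, with the supplement that the local right inverse can be chosen through any prescribed representative.

\begin{theorem}\label{main}
Let $1\leq p<\infty$. The set $\Phi(M_p(\D))$ is open in $\A_p(\D^*)$, and $\beta$ maps $T_p$ homeomorphically onto it. Hence $T_p$ is a complex Banach manifold modeled on $\A_p(\D^*)$. The projection $\pi:M_p(\D)\to T_p$ is holomorphic, and for each $\nu\in M_p(\D)$ it has a holomorphic right inverse near $\pi(\nu)$ that sends $\pi(\nu)$ to $\nu$.
\end{theorem}

\begin{proof}
By Lemma \ref{norm}, $\beta$ is a bijection of $T_p$ onto $\Phi(M_p(\D))\subset\A_p(\D^*)$. Taking the infimum over representatives in \eqref{difference}, we obtain
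\[
\|\beta(x)-\beta(y)\|_{\A_p}\leq\frac{6\,d_p(x,y)}{1-d_p(x,y)}
\]
whenever $d_p(x,y)<1$. Thus $\beta$ is continuous.

Let $\nu\in M_p(\D)$ and $y=\pi(\nu)$, and take $s:V\to M_p(\D)$ from Lemma \ref{local} below. The ball $V=\Phi(s(V))$ about $\beta(y)$ lies in $\Phi(M_p(\D))$, so this set is open. If $\beta(x)\in V$, then $s(\beta(x))$ represents $x$, and \eqref{inverse} gives
\[
d_p(x,y)\leq C\|\beta(x)-\beta(y)\|_{\A_p}.
\]
Thus $\beta^{-1}$ is continuous. In the global chart $\beta$, the projection $\pi$ is the holomorphic map $\Phi$ of Lemma \ref{norm}, and $s\circ\beta$ is the required right inverse.
\end{proof}

\begin{remark}
As $\pi$ is continuous and has continuous local right inverses, the Teichm\"uller topology of $T_p$ is also the quotient topology. Differentiating $\Phi\circ s=\mathrm{id}$ shows that $\pi$ is a split submersion at every point of $M_p(\D)$.
\end{remark}

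\begin{lemma}\label{local}
Let $\nu\in M_p(\D)$ and $\psi=\Phi(\nu)$. There are an open ball $V\subset\A_p(\D^*)$ centered at $\psi$, a holomorphic map $s:V\to M_p(\D)$ and a constant $C$ such that $\Phi\circ s=\mathrm{id}_V$, $s(\psi)=\nu$, and
\begin{equation}\label{inverse}
\|s(\psi+\varphi)*\nu^{-1}\|_{X_p}\leq C\|\varphi\|_{\A_p}\qquad(\psi+\varphi\in V).
\end{equation}
\end{lemma}

\begin{proof}
Write $f=f_\nu$, and let $j$, $a$, $b$, $\varepsilon$ be given by Proposition \ref{ahlfors} for $\Omega=f(\D)$ and $\Omega^*=f(\D^*)$. For $\varphi\in\A_p(\D^*)$, define $\phi\in\A_p(\Omega^*)$ by $f^*\phi=\varphi$. By \eqref{mean}, we can choose $V$ so small that $\psi+\varphi\in V$ implies
\[
\|\phi\|_{\A_\infty}<\varepsilon,\qquad \|b\|_\infty\|\phi\|_{\A_\infty}\leq\tfrac12 .
\]
Take $g$ as in Proposition \ref{ahlfors}, and let $s(\psi+\varphi)\in M(\D)$ be the dilatation of $g\circ f$ on $\D$. By \eqref{transfer} and \eqref{dilatation}, we have $\Phi(s(\psi+\varphi))=\psi+\varphi$ and
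\[
|s(\psi+\varphi)*\nu^{-1}|=|\mu_g|\circ\tau\leq2\|a\|_\infty|E_{j\circ\tau}\phi| .
\]
Lemma \ref{change} with $q=j\circ\tau$ now gives \eqref{inverse}.

Next put $u=E_{j\circ f}\phi$ and $\theta=\overline{f_z}/f_z$. The composition formula for dilatations and \eqref{dilatation} give
\[
s(\psi+\varphi)=\frac{\nu+\theta\,(\mu_g\circ f)}{1+\bar\nu\theta\,(\mu_g\circ f)}=\nu+\frac{Pu}{1+Qu},
\]
where
\[
P=(1-|\nu|^2)\,\theta\,(a\circ f),\qquad Q=b\circ f+\bar\nu\theta\,(a\circ f)
\]
are bounded and independent of $\varphi$. In particular, $s(\psi)=\nu$. By Lemma \ref{change} with $q=j\circ f$, the map $\varphi\mapsto u$ is bounded and linear into $X_p$. We shrink $V$ so that $\|Q\|_\infty\|u\|_{X_p}\leq1/2$ on it. Then
\[
s(\psi+\varphi)=\nu+\sum_{n\geq0}P(-Q)^nu^{n+1}.
\]
The term of index $n$ is a continuous homogeneous polynomial in $\varphi$ with values in $X_p$, and its norm is at most $2^{-n}\|P\|_\infty\|u\|_{X_p}$. So the series converges in $X_p$ uniformly on $V$. Therefore $s$ is holomorphic, with values in $X_p\cap M(\D)=M_p(\D)$.
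\end{proof}

\begin{remark}
In \cite[Lem.4.3]{WM}, the reflection is obtained by conjugating $z\mapsto1/\bar z$ by $f_\nu$. This is why a single representative has to be both integrable and bi-Lipschitz there. Above, $j$ depends only on the curve, and Lemma \ref{change} absorbs the discrepancy between $j$ and $f_\nu$.
\end{remark}

\begin{remark}
The Besov space characterization \cite[Th.5.5]{WM} is a separate result, which we do not reprove. Its proof uses the bi-Lipschitz representative to show that $\Phi(\mu^{-1})\in\A_p(\D^*)$ for $\mu\in M_p(\D)$, where $\mu^{-1}$ is the dilatation of $(f^\mu)^{-1}$. That step also follows from \eqref{difference}: applied to the pair $(0,\mu^{-1})$, it gives $\|\Phi(\mu^{-1})\|_{\A_p}\leq6\|\mu\|_p/(1-\|\mu\|_\infty)$.
\end{remark}

\end{document}
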